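\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\lrc{\lambda_{rc}}
\def\lrr{\lambda_{rr}}
\def\lcc{\lambda_{cc}}
\def\F{{\mathbb F}}
\def\cR{\mathsf{R}}
\def\cC{\mathsf{C}}
\def\cM{\mathsf{M}}
\def\cN{\mathsf{N}}
\def\eps{\varepsilon}
\def\tO{\widetilde O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Existence of Near Triple Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for $r\times c$ near triple arrays on $v$ symbols whenever $v\ge(e+1)^A$, where $e=rc/v$ is the average replication number and $A$ is an absolute constant. In this range the array exists unless its parameters belong to one explicit infinite family, for which we show that it never exists. There is no restriction on the shape of the array, and the bound on $v$ is best possible apart from the value of $A$.

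It follows that near triple arrays exist for almost all parameter sets, and that for each replication number only finitely many cases remain open. Applied to column designs, the theorem also gives a threshold polynomial in the block size for Wilson's theorem on balanced incomplete block designs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Row-column designs are used to compare treatments in the presence of two nuisance factors. Among the best of them are the \emph{triple arrays}, which go back to Agrawal~\cite{Agrawal}. In a triple array no symbol is repeated within a row or a column, all symbols are used equally often, and each of the following numbers is constant:
\begin{enumerate}
\item[(RC)] the number of symbols shared by a row and a column,
\item[(RR)] the number of symbols shared by two rows,
\item[(CC)] the number of symbols shared by two columns.
\end{enumerate}
These arrays have strong optimality properties~\cite{BagchiShah}, but they are scarce. See~\cite{BagchiBagchi,GO} for recent constructions.

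Gordeev, Markstr\"om and \"Ohman~\cite{GMO} therefore introduced \emph{near triple arrays}, in which the replication numbers and each of (RC), (RR) and (CC) may take two consecutive values. Their computer search found such arrays for most small parameter sets, and their first open question asks for which $r$, $c$ and $v$ there is one with $r$ rows, $c$ columns and $v$ symbols. They settled the case $r=3$, excluded several infinite families of parameters, and conjectured that $c\ge r(r-1)$ is always sufficient. Chen, Yue and Zhang~\cite{CYZ} have since settled the case $r=4$ and constructed some families with more rows.

In the present paper we answer the question for all parameter sets in which $v$ is at least a fixed power of the average replication number $e=rc/v$. Let $r\le c$ and $K=\lceil e\rceil$. Our main result, Theorem~\ref{thm:main}, gives an absolute constant $A$ such that, for $v\ge(e+1)^A$, a near triple array fails to exist precisely when
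\begin{equation}\label{eq:exc}
c=(K-1)r+1\qquad\text{and}\qquad Kv=rc+1.
\end{equation}
The smallest parameter set of this kind is $(8\times33,53)$, well outside the range of the enumeration in~\cite{GMO}. Some polynomial lower bound on $v$ is needed, since Theorem~6.4 of~\cite{GMO} excludes another family in which $v$ is asymptotic to $e^2$.

The columns of a near triple array, with the symbols as blocks, form a block design, and this is a balanced incomplete block design whenever the parameters allow it. Our theorem thus contains Wilson's existence theorem~\cite{Wilson} for a single block size $k$, with a threshold polynomial in $k$. We know of no published bound of this kind. For comparison, the explicit threshold in Keevash's short proof~\cite{KeevashShort} is $\exp(O(k^7\log k))$. The general decomposition theorems of Lamken and Wilson~\cite{LW} and Keevash~\cite{KeevashII} allow edge colours, but they are designed for blocks of fixed size and, in the partite case, for parts of comparable sizes.

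We borrow the outline of the proof from Keevash~\cite{Keevash}: an algebraic template admitting many local modifications is used to absorb the errors of an approximate solution. The random greedy packing that usually supplies the approximate solution is of no use for blocks of polynomial size. We build it algebraically instead, and make the template cover nearly the whole array. The idea of lowering the index of a design by a linear lift is due to Wilson~\cite{WilsonPBD}, whose lift has dimension growing with the design. Ours has dimension four and controls (RC), (RR) and (CC) independently. The other main ingredient is a switch in a transversal design which involves $O(K)$ blocks and changes only four intersection sizes.

\subsection{Overview}
In Section~\ref{sec:defs}, we fix notation and show that~\eqref{eq:exc} is an obstruction. In Section~\ref{sec:switch}, we describe the switch, and in Section~\ref{sec:approx} we construct approximate arrays. In Section~\ref{sec:many}, we combine the two to treat arrays with many rows. Arrays with few rows need a different argument, given in Section~\ref{sec:few}. In Section~\ref{sec:main}, we deduce the main theorem and its consequences. Section~\ref{sec:concl} lists open questions.

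\section{Definitions and basic properties}\label{sec:defs}

Transposing if necessary, we assume throughout that $3\le r\le c\le v\le rc$. An array is \emph{binary} if no row or column contains a symbol twice. The following definition is equivalent to the original one by~\cite[Proposition~2.6]{GMO}.

\begin{definition}
An $(r\times c,v)$-near triple array is a binary $r\times c$ array on $v$ symbols in which the number of occurrences of a symbol takes at most two values, which are consecutive, and the same is true for each of \textup{(RC)}, \textup{(RR)} and \textup{(CC)}.
\end{definition}

Put $e:=rc/v$ and $K:=\lceil e\rceil$. A near triple array has $v_{K-1}:=Kv-rc$ symbols occurring $K-1$ times and $v_K:=v-v_{K-1}>0$ symbols occurring $K$ times. For $s\in\{K-1,K\}$, let $\theta_s:=sv_s/(rc)$, so that $\theta_{K-1}+\theta_K=1$. By double counting (see~\cite[Lemma~2.3]{GMO}), the averages of (RC), (RR) and (CC) are
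\[
\lrc=\sum_s s\theta_s,\qquad \lrr=\frac{c(\lrc-1)}{r-1},\qquad \lcc=\frac{r(\lrc-1)}{c-1}.
\]
We call the parameter set \emph{exceptional} if it satisfies~\eqref{eq:exc}.

\begin{theorem}\label{thm:non}
There are no near triple arrays with exceptional parameters.
\end{theorem}
\begin{proof}
By~\eqref{eq:exc}, $K$ divides the odd number $r^2-r-1$, so $K\ge3$. In such an array one symbol $a$ occurs $K-1$ times and all others occur $K$ times. The intersections of a column with the other columns add up to $c-2$ if it contains $a$, and to $c-1$ otherwise. Hence $\lcc<1$, and two columns share at most one symbol. It follows that a column without $a$ meets every other column, while a column with $a$ is disjoint from exactly one. The latter column must then contain $a$ as well, which is absurd.
\end{proof}

For the constructions, we view an array as a decomposition of a coloured multigraph. Rows and columns are called \emph{vertices}, and they form the two \emph{sides}. A \emph{block of size $s$} consists of $s$ rows, $s$ columns and a perfect matching between them, which we think of as the cells of one symbol. Every pair of vertices in a block is an \emph{edge} of the block, with one of four \emph{colours}: $\cR$ for two rows, $\cC$ for two columns, $\cM$ for a matched row and column, and $\cN$ for an unmatched row and column.

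For a multiset $\mathcal B$ of blocks, let $\partial_\kappa\mathcal B(xy)$ be the number of blocks in which $xy$ is an edge of colour $\kappa$. We only consider this function on pairs that can carry the colour $\kappa$. Binary arrays correspond to multisets with $\partial_\cM\mathcal B=1$, and then (RR), (CC) and (RC) are given by $\partial_\cR\mathcal B$, $\partial_\cC\mathcal B$ and $1+\partial_\cN\mathcal B$. In a near triple array, the averages of the four functions are
\[
\mu_\cR:=\lrr,\qquad\mu_\cC:=\lcc,\qquad\mu_\cM:=1,\qquad\mu_\cN:=\lrc-1.
\]

All implied constants are absolute. We write $\tO(x)$ for a quantity bounded by $K^{O(1)}x$, and $a=b\pm x$ for $|a-b|\le x$. For $0<y\le1/2$, the notation $x\ll y$ means that $x\le y^{L}$ for a sufficiently large absolute constant $L$.

A sequence of integers is \emph{near constant} if its terms differ by at most one. We use two standard facts. A near constant sequence of $n$ integers in $[0,n-1]$ with even sum is the degree sequence of a simple graph. A real matrix with integer row and column sums can be rounded entrywise without changing these sums. The next lemma will be used to build sparse structures with prescribed degrees.

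\begin{lemma}\label{lm:insert}
Consider $b$ boxes, each with at most $t$ positions. Every position has a kind, and every kind occurs in every box. For each kind we are given a multiset of vertices, called tokens, with one token for each position of that kind. Suppose that each vertex occurs at most $d$ times as a token and lies in at most $\Delta$ forbidden pairs. If $b\ge2td(\Delta+td)$, then the tokens can be placed so that no box contains a repeated vertex or a forbidden pair, and no two boxes share a pair.
\end{lemma}
\begin{proof}
We place the tokens one at a time. Two vertices \emph{clash} if they are equal, form a forbidden pair, or already share a box. A vertex clashes with at most $\Delta+td$ vertices. Let $Q$ be a box with an empty position and let $z$ be an unused token of the same kind. At most $td(\Delta+td)$ boxes contain a vertex which clashes with $z$ or with a vertex of $Q$, so some box $Q'\ne Q$ does not. Put $z$ into a position of its kind in $Q'$, and move the previous occupant, if there is one, to $Q$.
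\end{proof}

A graph with integer edge weights is \emph{null} if the weights at each vertex add up to zero. A \emph{square} is a null graph of the form $xy-yx'+x'y'-y'x$. By following edges of alternate signs, any null graph can be split, without cancellation, into closed walks $\sum_{i=1}^{2\ell}(-1)^iz_iz_{i+1}$. Given such a walk, take any \emph{inner vertices} $z'_1,\dots,z'_{2\ell}$. The walk is then equal to the signed sum of squares
\begin{equation}\label{eq:subdiv}
\begin{split}
&\sum_{i=1}^{2\ell}(-1)^i\bigl(z_iz_{i+1}-z_{i+1}z'_{i+1}+z'_{i+1}z'_i-z'_iz_i\bigr)\\
&\qquad-\sum_{i=1}^{\ell-1}(-1)^i\bigl(z'_iz'_{i+1}-z'_{i+1}z'_{2\ell-i}+z'_{2\ell-i}z'_{2\ell+1-i}-z'_{2\ell+1-i}z'_i\bigr).
\end{split}
\end{equation}
We call this a \emph{subdivision} of the walk. Each edge with an inner end occurs in it twice, with opposite signs, and each inner vertex lies in at most four edges. In a bipartite graph we take $z'_i$ in the part not containing $z_i$.

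\section{Switching in transversal designs}\label{sec:switch}

Let $q$ be a prime, let $m$ be a power of $q$, and let $t_1,\dots,t_k\in\F_q$ be distinct. Let $V_1,\dots,V_k$ be disjoint sets of vertices, each identified with a subset of $\F_m$. A \emph{point} $(\alpha,\beta)$ of the \emph{plane} $\F_m^2$ represents the tuple $(\alpha+t_a\beta)_{a=1}^k$. Any two entries determine the point, and every other entry is an $\F_q$-linear combination of these two with both coefficients non-zero. The \emph{guard} of a pair $x\in V_a$, $y\in V_b$ with $a\ne b$ is the point whose tuple contains both.

A \emph{line} is a level set of a non-zero $\F_q$-linear combination of $\alpha$ and $\beta$. Lines have $m$ points and come in $q+1$ directions, and lines of different directions meet exactly once. The points whose tuples contain a given vertex $x$ form the \emph{line of $x$}.

Fix $a\ne b$, and write $[x,y]$ for the point with entry $x$ in position $a$ and entry $y$ in position $b$. Given $x,x',y,y',w\in\F_m$, consider the following three lists, where $j$ runs over $\F_q$:
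\begin{align*}
X_1&:\quad [x+j(y-w),\,w],\quad [x+j(y-w),\,y],\\
X_2&:\quad [x'+j(y'-w),\,w],\quad [x'+j(y'-w),\,y'],\\
X_3&:\quad [x,\,w+j(x'-x)],\quad [x',\,w+j(x'-x)].
\end{align*}
The points $[x,w]$ and $[x',w]$ are listed twice, and we count them once. This leaves the two guards $[x,y]$ and $[x',y']$, and $6q-4$ \emph{auxiliary points}.

\begin{lemma}\label{lm:switch}
If these $6q-2$ points are distinct, then the entries of their tuples can be rearranged within positions so that the multiset of covered pairs changes by exactly $xy'+x'y-xy-x'y'$.
\end{lemma}
\begin{proof}
In every position other than $b$, the two halves of $X_1$ run through the same coset of $\F_q(y-w)$. So interchanging $w$ and $y$ in position $b$ throughout $X_1$ does not change the covered pairs. In the same way we interchange $w$ and $y'$ throughout $X_2$. The tuples of $[x,w]$ and $[x',w]$ now have $y$ and $y'$, respectively, in position $b$.

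Originally, the two halves of $X_3$ had the same entries in every position other than $a$. The only difference now is that the first half has $y$ where the second has $y'$. Interchanging $x$ and $x'$ in position $a$ throughout $X_3$ therefore has the stated effect.
\end{proof}

As $w$ runs over $\F_m$, each auxiliary point runs once over a line through $[x,y]$ or $[x',y']$, and the direction of this line does not depend on $x,x',y,y'$. This freedom lets us perform many switches at once.

\begin{proposition}\label{prop:absorb}
Let $1/m\le\gamma\ll1/q$. Let $\mathcal P$ be a set of at least $(1-\gamma)m^2$ points with tuples in $V_1\times\dots\times V_k$. Let $E$ be a sum of null bipartite graphs, one between each two of the sets $V_a$. Suppose that the negative edges of $E$ have weight $-1$ and distinct guards in $\mathcal P$, and call these guards marked. Suppose also that every line through a marked point has at most $\gamma m$ points which are marked or outside $\mathcal P$. Then the entries of the tuples of $\mathcal P$ can be rearranged within positions so that the multiset of covered pairs changes by exactly $E$.
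\end{proposition}
\begin{proof}
Split each bipartite graph into closed walks and subdivide them as in~\eqref{eq:subdiv}. Choose all inner vertices, and one element $w$ for each square, independently and uniformly from $\F_m$. The \emph{claims} are the guards of the edges with an inner end and the auxiliary points of all squares. Suppose that the claims are distinct, unmarked and in $\mathcal P$. Every edge of a subdivision is negative in at most one square, so the switches of Lemma~\ref{lm:switch} use disjoint subsets of $\mathcal P$, and together they produce $E$.

The guard of an edge with two inner ends is uniform on the plane. The guard of $z_iz'_i$ is uniform on the line of $z_i$, which passes through the marked guard of the negative edge of the walk at $z_i$. By the observation preceding the proposition, every claim is therefore uniform either on the plane or on a line through a marked point. Moreover, we can charge the claims to marked points, $q^{O(1)}$ to each, so that in the second case the line passes through the point charged. There are at most $\gamma m^2$ marked points. Hence a given claim is marked or outside $\mathcal P$ with probability at most $2\gamma$, and the expected number of claims equal to a given point is at most
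\[
q^{O(1)}\left(\frac{\gamma m^2}{m^2}+(q+1)\frac{\gamma m}{m}\right)=q^{O(1)}\gamma.
\]

Each claim shares a random variable with only $q^{O(1)}$ others, and we check that it coincides with each of these with probability $O(1/m)$. For two guards this holds because one of the two edges has an inner end which is not an end of the other. For an auxiliary point and a claim not depending on the same $w$, it holds by conditioning on everything except $w$. Two auxiliary points of one square are different affine functions of $w$, unless $x=x'$, or $y=y'$, or $x'-x=j(y-y')$ for the relevant $j$. These events have probability $1/m$, since $x'-x$ and $y'-y$ are independent and uniform in every square of~\eqref{eq:subdiv}.

Call it a bad event if a claim is marked or outside $\mathcal P$, or if two claims coincide. We have shown that the bad events involving a given claim have total probability $q^{O(1)}\gamma$. So the bad events sharing a variable with a given bad event, itself included, have total probability $q^{O(1)}\gamma\le1/4$. By the asymmetric form of the Lov\'asz local lemma~\cite[Chapter~19]{MR}, this condition ensures that with positive probability no bad event occurs.
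\end{proof}

\section{Approximate arrays}\label{sec:approx}

It is easy to find balanced families of blocks in which all pairs are covered many times. The following lemma spreads such a family over a larger vertex set, and lets us decide separately where the pairs of each of the three kinds go.

\begin{lemma}\label{lm:labels}
Let $p$ be an odd prime and let $U$ be a set of at most $p$ vertices. Regard $(a,w)\in U\times\F_p^4$ as a vertex on the same side as $a$. The pairs $\{(a,w),(b,w')\}$ with $a\ne b$ can be labelled by $\F_p$ so that the following hold.
\begin{enumerate}[(a)]
\item For fixed $(a,w)$ and $b$, each label occurs for $p^3$ choices of $w'$.
\item Let $B$ be a block on $U$ and let $\ell_1,\ell_2,\ell_3\in\F_p$. Then there are $p^7$ blocks projecting onto $B$ which together cover, once each, precisely those pairs above $B$ that consist of two rows with label $\ell_1$, two columns with label $\ell_2$, or a row and a column with label $\ell_3$.
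\end{enumerate}
\end{lemma}
\begin{proof}
Fix distinct $t_a\in\F_p$ for $a\in U$. Write $w=(\alpha,\beta)$ and $w'=(\alpha',\beta')$ with $\alpha,\beta,\alpha',\beta'\in\F_p^2$, and put
\[
\nu=(\nu_1,\nu_2):=\beta+\beta'-2\,\frac{\alpha-\alpha'}{t_a-t_b}.
\]
The label is $\nu_1$ for two rows, $\nu_2$ for two columns, and $\nu_1-\nu_2$ for a row and a column. Then (a) is clear.

For (b), let $h:=\ell_3+(\ell_2-\ell_1)/2$. For $z\in\F_p$, put $\sigma_a:=(\ell_1/2,z)$ if $a$ is a row, and $\sigma_a:=(z+h,\ell_2/2)$ if $a$ is a column. For each $z$ and each polynomial $P$ of degree at most two with coefficients in $\F_p^2$, take the block with vertices
\[
\bigl(a,\,(P(t_a),\,P'(t_a)+\sigma_a)\bigr),\qquad a\in B.
\]
Such polynomials satisfy $P'(t_a)+P'(t_b)=2(P(t_a)-P(t_b))/(t_a-t_b)$, and they correspond bijectively to the triples $(P(t_a),P(t_b),P'(t_a))$. So for fixed $z$ the blocks cover, once each, the pairs above $ab$ with $\nu=\sigma_a+\sigma_b$. As $z$ varies, $\sigma_a+\sigma_b$ runs once through all vectors with the required label.
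\end{proof}

From here to the end of Section~\ref{sec:many} we assume, for a large absolute constant $A_1$, that
\begin{equation}\label{eq:standing}
K^{A_1}\le r\le c\le K^3r,\qquad\text{and either $K\ge3$, or $K=2$ and $v_1\le r$.}
\end{equation}
Then $1/(2K^3)\le\mu_\kappa\le K^5$ for every colour. We choose negative integer powers of $K$ with
\[
1/r\ll\zeta'\ll\eta\ll\zeta\le\eps\ll1/K
\]
such that the distance from each $\mu_\kappa$ to the nearest integer is at most $\zeta'$ or at least $\zeta$. To do so, take $\zeta_j:=\eps^{L^j}$ for $0\le j\le4$ and a large constant $L$. One of the four intervals $(\zeta_{j+1},\zeta_j)$ contains none of the distances for $\cR$, $\cC$ and $\cN$, and we let it be $(\zeta',\zeta)$.

A colour $\kappa$ is \emph{tight} if the distance is at most $\zeta'$. We then write $\lambda_\kappa\ge1$ for the nearest integer and put $\Lambda_\kappa:=\{\lambda_\kappa\}$. Otherwise $\kappa$ is \emph{loose}, and $\Lambda_\kappa:=\{\lfloor\mu_\kappa\rfloor,\lceil\mu_\kappa\rceil\}$. Note that $\cM$ is tight and that $\mu_\cN=K-2+\theta_K$. If $\cN$ is loose, both sizes $K-1$ and $K$ are called \emph{active}. If $\cN$ is tight, one size has $\theta_s\le\zeta'$, and only the other is active. Every active size satisfies $s\ge2$ and $\theta_s\ge\zeta$.

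Put $\delta:=\eta^2$ and define $D$ by $K^{-D}=\delta^2$. Choose primes $q$ and $p$, and a power $m$ of $q$, with
\[
2K<q<4K,\qquad \delta^{-20}\le p\le2\delta^{-20},\qquad \delta^{-5}\le\frac{r}{mp^4}<q\delta^{-5}.
\]
Let $u_1$ and $u_2$ be the least multiples of $(K(K-1))^D\le\delta^{-4}$ which are at least $r/(mp^4)$ and $c/(mp^4)$, respectively. Put $r_0:=u_1p^4$ and $c_0:=u_2p^4$. Then
\[
(1-\delta)m\le r/r_0\le m,\qquad(1-\delta)m\le c/c_0\le m,\qquad \delta^{-5}\le r_0\le c_0\le\delta^{-90}.
\]
In particular, we may assume that $1/m\ll1/r_0$ and $\zeta'\ll1/r_0$.

The \emph{base} is a set of $r_0$ rows and $c_0$ columns. Given a multiset $\mathcal D$ of blocks on the base, a pair $fg$ of distinct base vertices is \emph{good} if $\partial_\kappa\mathcal D(fg)\in\Lambda_\kappa$ for each colour it can carry. All other pairs, including those with $f=g$, are \emph{bad}.

\begin{proposition}\label{prop:base}
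There is a multiset $\mathcal D$ of blocks of active sizes on the base such that
\begin{enumerate}[(a)]
\item $\partial_\kappa\mathcal D\le\max\Lambda_\kappa$ for every colour $\kappa$,
\item each base vertex lies in $\tO(\eta)r_0$ bad pairs,
\item for active $s$, each base row lies in $(1\pm2\eta)\theta_sc_0$ blocks of size $s$, and each base column in $(1\pm2\eta)\theta_sr_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U$ consist of $u_1$ rows and $u_2$ columns, and let $s$ be active. Split the rows of $U$ into $s$ equal parts and place a resolvable transversal design on them. Repeat this inside all parts simultaneously, for $D$ rounds in total. The parts always have at least $\delta^{-3}$ elements. The transversal designs therefore exist, because every sufficiently large order $n$ admits at least $\frac13n^{1/91}$ mutually orthogonal Latin squares~\cite{CES}. We obtain $\pi_{1,s}:=(1-s^{-D})u_1/(s-1)$ partitions of the rows into $s$-sets. They cover every pair once, except that pairs within a final part are not covered. The final parts have size $s^{-D}u_1\le\delta u_1$, as $s^2\ge K$. In the same way we obtain $\pi_{2,s}$ partitions of the columns.

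Let $h_s:=\lfloor(1-\eta)\theta_sp/(\pi_{1,s}\pi_{2,s})\rfloor$, which exceeds $1/\delta$. Take each pair of a row partition and a column partition $h_s$ times, and call each copy a \emph{layer}. For each row set and each column set of a layer, take the $s$ blocks on these sets given by the cyclic shifts of a matching. A layer covers every row-column pair once in colour $\cM$ and $s-1$ times in colour $\cN$. We form $\mathcal D$ by lifting all these blocks by Lemma~\ref{lm:labels}, with labels chosen below. Each base row then lies in $h_s\pi_{1,s}\pi_{2,s}u_2p^3$ blocks of size $s$, and similarly for columns. This gives (c).

The number of layers is between $(1-3\eta)p$ and $p$. We give each layer its own label $\ell_3$. A row-column pair of the base is then good if its label is used, and uncovered otherwise.

Each row set of size $s$ belongs to $n_s:=h_s\pi_{2,s}u_2$ blocks. Put $n_s:=0$ if $s$ is not active. Number the blocks on each row set by $1,\dots,n_{K-1}$ if $s=K-1$, and by $n_{K-1}+1,\dots,n_{K-1}+n_K$ if $s=K$. Let $\ell_1$ be this number modulo $p$. A pair of base rows is then covered at most $\lceil\mu'\rceil$ times, where
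\[
\mu':=(n_{K-1}+n_K)/p=(1-\eta\pm O(\delta))\mu_\cR.
\]
Unless the pair lies above a final part for some active size, it is covered once for each integer in $[1,p\mu']$ congruent to its label. If $\cR$ is loose, then $\mu'$ and $\mu_\cR$ have the same floor and ceiling, so all such pairs are good. If $\cR$ is tight, then $\lambda_\cR-\tO(\eta)\le\mu'\le\lambda_\cR$, so they are good for all but $\tO(\eta)p$ labels. We choose $\ell_2$ in the same way from the column sets. Now (a) is clear, and (b) follows from Lemma~\ref{lm:labels}(a).
\end{proof}

\section{Near triple arrays with many rows}\label{sec:many}

We keep the notation of Section~\ref{sec:approx} and assume that the parameters are not exceptional. After placing the symbols of inactive size, we blow up $\mathcal D$ to a template and remove a proportion $\eps$ of it. The room gained is used to repair the bad pairs and to make all remaining errors null. Proposition~\ref{prop:absorb} then removes these errors.

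Let $n(x):=c$ for a row $x$ and $n(x):=r$ for a column $x$. Choose integers $d_K(x)$ which on each side are near constant and add up to $Kv_K$, and put $d_{K-1}(x):=n(x)-d_K(x)$. Then $d_s(x)=\theta_sn(x)\pm1$. In our array, $x$ will lie in $d_s(x)$ blocks of size $s$. In each of them it lies in $\deg_\kappa(s)$ edges of colour $\kappa$, where $\deg_\cM(s):=1$, and $\deg_\kappa(s):=s-1$ for the other colours.

\subsection{Rare symbols}

The next lemma is the only place where~\eqref{eq:exc} matters.

\begin{lemma}\label{lm:rare}
There are a set $\mathcal J$ of blocks and, for each tight colour $\kappa$, a near constant integer function $G_\kappa\ge\partial_\kappa\mathcal J$ on the pairs which can carry $\kappa$, such that
\begin{enumerate}[(a)]
\item all blocks of $\mathcal J$ have the inactive size $s$, if there is one, each vertex $x$ lies in $d_s(x)$ of them, and no two of them share a pair,
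\item $G_\cM=1$, and $\sum_yG_\kappa(xy)=\sum_s\deg_\kappa(s)d_s(x)$ for every vertex $x$ which can carry $\kappa$,
\item the graph $F$ of all pairs which lie in a block of $\mathcal J$, or on which some $G_\kappa$ differs from $\lambda_\kappa$, has maximum degree at most $\delta m$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\cN$ is loose, let $\mathcal J$ be empty. If $\cN$ is tight, then for any $\mathcal J$ satisfying (a) we may take $G_\cN:=\lambda_\cN+\partial_\cM\mathcal J$ or $G_\cN:=\lambda_\cN-\partial_\cM\mathcal J$, according as the inactive size is $K$ or $K-1$.

Let $\kappa\in\{\cR,\cC\}$ be tight. The degrees required in (b) are near constant and have even sum. So we may take $G_\kappa:=\lambda_\kappa+H_\kappa$ or $G_\kappa:=\lambda_\kappa-H_\kappa$, where $H_\kappa$ is any simple graph with certain near constant degrees, all at most $\zeta'c+1$. Since also $d_s(x)\le\zeta'c+1$ for the inactive size, (c) will hold.

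Given (a), the inequality $G_\kappa\ge\partial_\kappa\mathcal J$ can fail only if $\mu_\kappa<1$ and $\mathcal J$ contains a block of size at least two. In that case $K\ge3$, so $\mu_\cR>1$ and $\kappa=\cC$, and we need $H:=H_\cC$ to share no pair with $\mathcal J$. In all other cases let $H$ be empty. It remains to construct $\mathcal J$ and $H$ when the inactive size $s$ has $b:=v_s\ge1$.

If $sb\ge c$, choose $H$ first. Each vertex must lie in at most $\min(2sb/r,\zeta'c+1)$ blocks, so Lemma~\ref{lm:insert} gives $\mathcal J$, with the edges of $H$ as forbidden pairs.

If $sb<c$, the blocks of $\mathcal J$ have disjoint sets of columns. Their rows are disjoint as well if $sb\le r$, and can be chosen by Lemma~\ref{lm:insert} otherwise. If all degrees of $H$ are positive, Lemma~\ref{lm:insert} with $t=2$ gives $H$, now with the pairs of $\mathcal J$ forbidden. Otherwise a non-empty $H$ has to be a perfect matching on a prescribed set of even size. For $s=K$ this is the set of columns outside $\mathcal J$, and any matching will do. For $s=K-1$ it is the set of columns of $\mathcal J$. We list them block by block, and match the $i$th with the $(i+sb/2)$th. This avoids $\mathcal J$ unless $b=1$. But then $Kv=rc+1$, and the columns of degree zero in $H$ show that $r(K-1)=c-1$, so the parameters are exceptional.
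\end{proof}

\subsection{The template}

Partition the rows and the columns into \emph{classes} $V_f$, one for each base vertex $f$, of sizes between $(1-2\delta)m$ and $m$. Identify each class with a subset of $\F_m$ by an independent uniformly random injection. To each $B\in\mathcal D$ attach a plane as in Section~\ref{sec:switch}, on the classes $V_f$ with $f\in B$. Fix $\xi\in\F_m\setminus\F_q$ and a set $Y\subseteq\F_m$ of size $\lfloor\eps m\rfloor$. From each plane we \emph{remove} the point $(\alpha,\beta)$ if $\alpha+\xi\beta\in Y$, or if some entry of its tuple is not a vertex, or if its tuple contains an edge of $F$. The remaining tuples, with the colours inherited from $B$, are the blocks of the \emph{template}.

A line is \emph{proper} unless some entry is constant on it and is not a vertex. We claim that the injections can be chosen so that
\begin{equation}\label{eq:removed}
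\text{every proper line contains $(\eps\pm\tO(\delta))m$ removed points.}
\end{equation}
The first rule removes exactly $|Y|$ points of the line, and the second removes $\tO(\delta)m$. For the third rule, consider two positions. If one of them is constant on the line, they account for at most $\delta m$ points by Lemma~\ref{lm:rare}(c). Otherwise the line defines a perfect matching between two copies of $\F_m$. There are at most $\delta m^2$ edges of $F$ between the two classes, so the matching contains $j:=\lceil12\delta m\rceil$ of them with probability at most $(\delta m^2)^j(2/m)^j/j!\le2^{-j}$. A union bound over the $m^{O(1)}$ choices proves the claim.

Write $b_\kappa(fg):=\partial_\kappa\mathcal D(fg)$. By~\eqref{eq:removed}, a vertex of $V_f$ sends $(1-\eps\pm\tO(\delta))b_\kappa(fg)m$ template edges of colour $\kappa$ to $V_g$. By Proposition~\ref{prop:base}(c), a vertex $x$ lies in $(1-\eps\pm\tO(\eta))\theta_sn(x)$ template blocks of each active size $s$.

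\subsection{Covering the bad pairs}

For each good pair $fg$ and colour $\kappa$ with $b_\kappa(fg)\ge1$, fix one block of $\mathcal D$ in which $fg$ has colour $\kappa$. The guard of an edge of colour $\kappa$ between $V_f$ and $V_g$ is always taken in the plane of this block. If $b_\kappa(fg)=0$, these edges have no guards. The lines through a guard, other than the lines of the two ends of the edge, are \emph{foreign} to it.

Edges above good pairs which are added from now on are called \emph{extra}. We maintain three properties.
\begin{enumerate}
\item[(P1)] No extra edge lies in $F$, and extra edges of the same colour are distinct. The guards of all extra edges are distinct and have not been removed.
\item[(P2)] Each vertex sends $\tO(\eps)m$ extra edges to each class.
\item[(P3)] Each line contains at most $\sqrt\eps\,m+\tO(1)$ guards of extra edges to which it is foreign.
\end{enumerate}
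By (P2) and (P3), every line contains at most $2\sqrt\eps\,m$ guards of extra edges. Call a line \emph{heavy} if it contains at least $\sqrt\eps\,m$ of them. A coloured edge above a good pair is \emph{available} if adding it preserves (P1) and its guard, if any, lies on no heavy foreign line. Adding $\tO(1)$ distinct available edges with distinct guards preserves (P1) and (P3).

\begin{lemma}\label{lm:avail}
Suppose that \textup{(P1)--(P3)} hold, and let $fg$ be good and $x\in V_f$. In each colour, all but $\tO(\sqrt\eps)m$ of the edges from $x$ to $V_g$ are available.
\end{lemma}
\begin{proof}
Only $\tO(\eps)m$ of these edges lie in $F$ or are already extra. If they have guards, these are distinct points on the line of $x$, and at most $3\sqrt\eps\,m$ of them are removed or in use. By (P2), the plane contains $\tO(\eps)m^2$ guards of extra edges, and hence $\tO(\sqrt\eps)m$ heavy lines. Every other line meets the line of $x$ at most once.
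\end{proof}

Consider a pair $xy$ above a bad pair, and a colour $\kappa$ which it can carry. So far it is covered at most $G_\kappa(xy)$ times if $\kappa$ is tight, and at most $\lceil\mu_\kappa\rceil$ times if $\kappa$ is loose. This follows from Proposition~\ref{prop:base}(a), since the template avoids $F$. We add blocks of an active size, with $xy$ as an edge of colour $\kappa$, until it is covered $G_\kappa(xy)$ times or at least $\lfloor\mu_\kappa\rfloor$ times, respectively. We call $x$ and $y$ the \emph{roots} of these blocks. Each vertex is a root $\tO(\eta)r$ times.

The other vertices of such a block are chosen one at a time. We reject a candidate $z$ if it has been chosen $\sqrt\eta\,r$ times before, which applies to $\tO(\sqrt\eta)r$ vertices. Thus each vertex lies in $\tO(\sqrt\eta)r$ of the new blocks. We also reject $z$ if one of the following holds for an earlier vertex $y$ of the block.
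\begin{itemize}
\item The classes of $y$ and $z$ form a bad pair, or the edge $yz$ is not available. By Lemma~\ref{lm:avail}, this rejects $\tO(\sqrt\eps)r$ candidates.
\item The edge $yz$ has the same guard as $y'z$, for another earlier vertex $y'$. Two vertices determine a point, so this rejects $\tO(1)$ candidates in each class.
\item One of $y$ and $z$ already sends $\eta^{1/4}m$ extra edges to the class of the other. By counting the extra edges at $y$ and at the class of $y$, this rejects $\tO(\eta^{1/4})r$ candidates.
\end{itemize}
Some candidate always remains. At the end each vertex sends at most $2\eta^{1/4}m$ extra edges to each class, so (P1)--(P3) hold throughout. The pairs above bad pairs will not be changed again.

\subsection{Balancing the degrees}

Let $\mathcal B$ consist of $\mathcal J$, the template and the blocks just added. For active $s$, let $d'_s(x)$ be $d_s(x)$ minus the number of blocks of size $s$ in $\mathcal B$ containing $x$. For tight $\kappa$, a good pair $fg$ and $x\in V_f$, let
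\[
\tau_\kappa(x,g):=\sum_{y\in V_g}\bigl(G_\kappa(xy)-\partial_\kappa\mathcal B(xy)\bigr).
\]
Put $\rho:=\eta^{1/4}$, and let $O^*(\cdot)$ hide factors $\zeta^{-O(1)}$. Note that $O^*(\rho)$ is far smaller than $\eps\zeta$. The estimates above give
\begin{equation}\label{eq:deficit}
d'_s(x)=(1\pm O^*(\rho))\eps\theta_sn(x),\qquad\tau_\kappa(x,g)=(1\pm O^*(\rho))\eps\mu_\kappa m.
\end{equation}
Since $\partial_\kappa\mathcal B=G_\kappa$ above bad pairs, Lemma~\ref{lm:rare}(b) gives
\begin{equation}\label{eq:consistent}
\sum_g\tau_\kappa(x,g)=\sum_{s\text{ active}}\deg_\kappa(s)d'_s(x).
\end{equation}

A \emph{type} is a block on the base, of active size, all of whose pairs are good. We first decide how many new blocks of each type pass through each vertex.

\begin{lemma}\label{lm:counts}
There is a list of types $B$, with integers $n_B\ge m^{3/2}$ and $0\le n_B(x)\le2n_B/m$ for the vertices $x$ in the classes of $B$, such that $\sum_{x\in V_f}n_B(x)=n_B$ for each $f\in B$ and the following hold for all $f$ and $x\in V_f$.
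\begin{enumerate}[(a)]
\item For active $s$, the sum of $n_B(x)$ over the types of size $s$ containing $f$ is $d'_s(x)$.
\item For good $fg$, the sum of $n_B(x)$ over the types in which $fg$ has colour $\kappa$ is $(1\pm O^*(\rho))\eps\mu_\kappa m$. If $\kappa$ is tight, this sum is exactly $\tau_\kappa(x,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the list.} A \emph{good square} of colour $\kappa$ is a sequence $(f,g,f',g')$ of distinct base vertices such that $fg$, $fg'$, $f'g$ and $f'g'$ are good and can carry $\kappa$. For each active $s$, each $\kappa$ and each good square of colour $\kappa$, choose independently and uniformly at random four types
\[
B(f,g),\quad B(f,g'),\quad B(f',g),\quad B(f',g')
\]
of size $s$ which agree except for the ends of the indicated edge of colour $\kappa$. For each $s$ and $\kappa$, distribute the weight $\eps v_s/4$ evenly over the types chosen. Every weight is then within a factor $O^*(1)$ of $m^2/r_0^2$.

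Suppose that a given vertex, or a given good pair, is put into given positions of such a quadruple. By Proposition~\ref{prop:base}(b), all but a proportion $\tO(\eta)$ of the ways to fill the other positions are valid, and the same is true when a good square is given. So, up to factors $1\pm\tO(\eta)$, the expected weight is spread evenly over the vertices of each side and over the good pairs in each colour. That is, the types of size $s$ containing $f$ have expected weight $(1\pm\tO(\eta))\eps\theta_sn(x)m$, where $x\in V_f$, and the types in which $fg$ has colour $\kappa$ have expected weight $(1\pm\tO(\eta))\eps\mu_\kappa m^2$. Each expectation is at least $r_0^2/O^*(1)$ times the largest weight. By Chernoff's inequality we can fix a list for which the actual weights obey the same estimates.

All later adjustments change a weight by a factor $1\pm O^*(\rho)$, which will give the inequalities of the lemma and the first part of (b). Errors of size $r_0^{O(1)}$ are negligible for this purpose, as $1/m\ll1/r_0$.

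\emph{Step 2: the numbers $n_B$.} We adjust the weights to integers which satisfy the equations in (a) and (b), summed over $x\in V_f$.

First scale the weights of size $s$ so that their total is the number of blocks of size $s$ still missing from $\mathcal B$. By~\eqref{eq:deficit}, the surplus $\Delta(f)$ in the summed form of (a) is $O^*(\rho)m^2r_0$, and it adds up to zero on each side. Moving weight from $B(f,g)$ to $B(f',g)$ moves surplus from $f$ to $f'$ and affects no other vertex. For each two base rows $f,f'$ we move $(\Delta(f)-\Delta(f'))/r_0$, spread evenly over the at least $r_0^2/2$ good squares $(f,\cdot,f',\cdot)$ of colour $\cM$. We treat the columns likewise. This removes the surplus and changes each weight by $O^*(\rho)m^2/r_0^2$. Now round the weights, keeping their total, and remove the resulting integer errors by $r_0^{O(1)}$ unit moves.

Next let $\kappa$ be tight. By~\eqref{eq:deficit} and~\eqref{eq:consistent}, the errors in the summed form of (b) form a null graph on the good pairs, with weights $O^*(\rho)m^2$. Adding $1$ to the weights of $B(f,g)$ and $B(f',g')$, and subtracting $1$ from the other two types of the quadruple, changes this graph by one square and changes no other sum. Subdivide the walks of the null graph as in~\eqref{eq:subdiv}. Choose the inner vertices one at a time, each uniformly among the at least $r_0/2$ vertices that keep all squares good. A given good square then occurs in the two sums of~\eqref{eq:subdiv} with expected multiplicities at most
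\[
O^*(\rho)m^2(2/r_0)^2\qquad\text{and}\qquad O^*(\rho)m^2c_0^2(2/r_0)^4,
\]
respectively. Taking expectations, we write the null graph as a real combination of good squares with coefficients $O^*(\rho)m^2/r_0^2$. Round these coefficients. What remains is a null graph with weights $r_0^{O(1)}$, which one more subdivision expresses as a sum of $r_0^{O(1)}$ good squares. Doing this for each tight colour gives the integers $n_B$.

\emph{Step 3: the numbers $n_B(x)$.} Fix $f$. For each type $B\ni f$ of size $s$, divide $n_B$ among the vertices $x\in V_f$ in proportion to $d'_s(x)$. By Step~2, this satisfies (a), and we can round the resulting matrix without changing its row and column sums.

For tight $\kappa$, let $\Delta(x,g)$ be the shortfall in (b), where $g$ runs over the $N\ge r_0/2$ good partners of $f$ in colour $\kappa$. Its entries are $O^*(\rho)m$. It has zero sums over $x$ by Step~2, and over $g$ by~\eqref{eq:consistent}. Let $\varphi$ be a function on $V_f$ with sum zero. Adding $\varphi$ to $n_{B(f,g)}(\cdot)$ and subtracting it from $n_{B(f,g')}(\cdot)$ transfers $\varphi$ from $g'$ to $g$ in (b), and changes no other sum.

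For each ordered pair $g\ne g'$ we transfer $\Delta(\cdot,g)/N$ from $g'$ to $g$, spread evenly over the at least $r_0/2$ good squares $(f,g,\cdot,g')$. This removes the shortfall and changes each $n_B(x)$ by $O^*(\rho)m/r_0^2$. Round each transferred function, keeping its sum zero. The new shortfall $\Delta'$ is integral, has entries $r_0^{O(1)}$, and still has zero sums. We remove it by fixing one $g'$ and transferring $\Delta'(\cdot,g)$ from $g'$ to each other $g$.
\end{proof}

\subsection{Completing the array}

For each type $B$ in the list we add a \emph{batch} of $n_B$ blocks of that type, in which $x$ is used $n_B(x)$ times.

We also need some single edges, which only serve to define the target in loose colours. Let $\kappa$ be loose and let $fg$ be good with $b:=b_\kappa(fg)\ge1$. Once the batches are added, a vertex $x\in V_f$ sends
\[
b|V_g|+\eps(\mu_\kappa-b)m\pm O^*(\rho)m
\]
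edges of colour $\kappa$ to $V_g$, and $|\mu_\kappa-b|\ge\zeta$. The deviations from $b|V_g|$ thus have a common sign and almost the same size. They have the same total as the corresponding deviations on $V_g$. We add a batch of \emph{dummy edges} of colour $\kappa$ between $V_f$ and $V_g$, using each vertex as often as the absolute value of its deviation. Dummy edges count as extra edges. Their batches satisfy the inequalities for $n_B$ and $n_B(x)$ in Lemma~\ref{lm:counts}.

\begin{lemma}\label{lm:place}
All batches can be placed so that \textup{(P1)--(P3)} hold.
\end{lemma}
\begin{proof}
Property (P2) follows from the prescribed numbers. We fill the $n$ members of a batch class by class, arguing as in Lemma~\ref{lm:insert}. Let $Q$ be a member with no vertex in the current class, and let $z$ be an unused token of this class. We look for another member $Q'$ into which we can put $z$, moving its occupant $z'$, if any, to $Q$. The new edges are $zy'$ and $z'y$, where $y'\in Q'$ and $y\in Q$ lie in earlier classes. They must be available and have distinct guards.

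Every vertex lies in at most $2n/m$ members, so by Lemma~\ref{lm:avail} availability fails for $\tO(\sqrt\eps)n$ choices of $Q'$. If two edges at $z$ have the same guard, then two vertices of $Q'$ lie in a tuple on the line of $z$. No pair lies in two members, so this excludes $\tO(m)$ choices. If an edge $z'y$ has the same guard as another new edge, then this point is determined by $y$ together with $z$ or with a second vertex of $Q$. This leaves $\tO(1)$ values of $z'$, and excludes $\tO(n/m)$ choices. As $n\ge m^{3/2}$, a suitable $Q'$ exists.
\end{proof}

\begin{theorem}\label{thm:many}
If the parameters satisfy~\eqref{eq:standing} and are not exceptional, then there is an $(r\times c,v)$-near triple array.
\end{theorem}
\begin{proof}
Let $\mathcal B'$ be $\mathcal B$ together with the batches of blocks, but without the dummy edges. By Lemma~\ref{lm:counts}(a), it has $v_s$ blocks of each size $s$. For loose $\kappa$ and good $fg$ with $b:=b_\kappa(fg)\ge1$, define $G_\kappa$ between $V_f$ and $V_g$ to be the element of $\Lambda_\kappa\setminus\{b\}$ on dummy edges, and $b$ elsewhere.

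Now let $\kappa$ be any colour and $fg$ any good pair with $b_\kappa(fg)\ge1$. Between $V_f$ and $V_g$, the graph $G_\kappa-\partial_\kappa\mathcal B'$ is null, by Lemma~\ref{lm:counts}(b) or by the choice of the dummy edges. It is non-negative on $F$, since only $\mathcal J$ covers pairs of $F$. Outside $F$, the template covers each pair at most $b_\kappa(fg)$ times. So by (P1) all negative edges are extra edges and have weight $-1$.

For each $B\in\mathcal D$, let $E$ be the sum of those null graphs whose guards lie in the plane of $B$. By~\eqref{eq:removed} and (P1)--(P3), Proposition~\ref{prop:absorb} applies with $\gamma=3\sqrt\eps$. After rearranging all planes, we have $\partial_\kappa=G_\kappa$ wherever $G_\kappa$ is defined, and nothing else has changed.

In particular, $\partial_\kappa=G_\kappa$ everywhere for tight $\kappa$, so $\partial_\cM=1$ and we have a binary array. For loose $\kappa$, all values of $\partial_\kappa$ lie in $\Lambda_\kappa$. We have already checked this above bad pairs and above good pairs with $b_\kappa\ge1$. Above a good pair with $b_\kappa=0$ we have $\Lambda_\kappa=\{0,1\}$, and it follows from (P1) and Lemma~\ref{lm:rare}(a). Thus every $\partial_\kappa$ is near constant.
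\end{proof}

\begin{remark}\label{rem:omega}
For exceptional parameters satisfying~\eqref{eq:standing}, the same proof gives an array which fails to be a near triple array only because two columns share $0$, $1$ or $2$ symbols. Let $x_1,\dots,x_{K-1}$ be the columns of the single block of $\mathcal J$, and let $y_1,\dots,y_{K-1}$ be other columns. Since $K$ is odd, we may take $G_\cC$ to be $0$ on the pairs $x_iy_i$, $2$ on the pairs $y_{2i-1}y_{2i}$, and $1$ elsewhere.
\end{remark}

\section{Near triple arrays with few rows}\label{sec:few}

When $c$ is much larger than $r$, we first decide which rows each symbol occupies, and deal with (CC) at the very end. Let $r\ge4$. A \emph{flag} $(i,S)$ consists of a set $S$ of rows and a row $i\in S$. It stands for a cell in row $i$ whose symbol occurs precisely in the rows of $S$. We say that the flag is \emph{at} $i$ and \emph{covers} the rows of $S$.

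A \emph{pattern} consists of one flag at each row, and stands for a column. It is an \emph{$s$-pattern} if all its sets have size $s$ and it covers each row $s$ times. Take a family of $r$ sets of size $s$ in which each row occurs $s$ times. By K\"onig's edge colouring theorem, their $rs$ flags split into $s$ patterns, each containing one flag of each set. We call these patterns a \emph{bundle}. For the same reason, every $s$-pattern lies in a bundle.

\begin{lemma}\label{lm:twoflags}
Let $2\le s\le r-1$. Let $(i,S)$ and $(i',S')$ be flags of $s$-sets with $i\ne i'$ and $S\setminus\{i\}\not\subseteq S'$. Then some $s$-pattern contains both.
\end{lemma}
\begin{proof}
Put $d:=s-1$ and suppose first that $d\le r-3$. Let $a_z$ be the number of the sets $S\setminus\{i\}$ and $S'\setminus\{i'\}$ which contain $z$. These two sets are different, so $a_z\le d$. For each row $j\notin\{i,i'\}$ we need a $d$-set avoiding $j$, with each $z$ used $d-a_z$ times. By the max-flow min-cut theorem, this is possible if every set $P$ of $t\ge1$ such rows satisfies
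\[
\sum_z\min\bigl(d-a_z,\,|P\setminus\{z\}|\bigr)\ge dt.
\]
For $t>d$ the sum is $d(r-2)\ge dt$. For $t\le d$ it is at least $(r-1)t-\sum_z\max(0,a_z-d+t)$. The last sum is $2d$ if $t=d$, at most $d$ if $t=d-1$, and zero otherwise. So it is at most $2t$, and $(r-3)t\ge dt$ as required.

If $s=r-1$, replace the set of each flag by its row together with the missing row. Since $S\ne S'$, the argument for $d=1$ applies.
\end{proof}

\begin{lemma}\label{lm:lattice}
Let $2\le s\le r-1$. Suppose that two multisets of $n$ flags of $s$-sets have the same number of flags at each row, and cover each row equally often. Then their difference is a signed sum of at most $r^{O(1)}n$ $s$-patterns.
\end{lemma}
\begin{proof}
A \emph{step} from $z$ to $y$ is a difference $(i,S-z+y)-(i,S)$, where $z\in S\setminus\{i\}$ and $y\notin S$. Take two steps from $z$ to $y$, starting from $(i,S)$ and $(i',S')$ with $i\ne i'$. By Lemma~\ref{lm:twoflags}, some $s$-pattern contains $(i,S)$ and $(i',S'-z+y)$. Replacing these flags by $(i,S-z+y)$ and $(i',S')$ gives another $s$-pattern, so the two steps differ by a difference of two $s$-patterns. As $r\ge4$, there are at least two choices for $i$. Hence any two steps from $z$ to $y$ differ by at most four $s$-patterns.

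A step from $y$ to $z$ is the negative of a step from $z$ to $y$. For distinct $z,y,w$, some steps from $z$ to $y$ and from $y$ to $w$ add up to a step from $z$ to $w$. To see this, take $i\notin\{z,y,w\}$. If $s\le r-2$, start from a set containing $i,z$ and avoiding $y,w$. If $s=r-1$, use the three sets missing $z$, $y$ or $w$.

Now pair up the flags of the two multisets at each row, and write their difference as a sum of at most $rn$ steps. Every row is entered and left equally often, so the steps split into closed walks. By the above, each walk can be shortened to nothing at the cost of $O(1)$ patterns per step.
\end{proof}

\begin{theorem}\label{thm:few}
There is an absolute constant $A_2$ with the following property. If $r\ge4$ and $c\ge r^{A_2}$, and either $K\ge3$, or $K=2$ and $v_1\le r$, then there is an $(r\times c,v)$-near triple array.
\end{theorem}
\begin{proof}
Let $L$ be a constant which is large compared to all implied constants below, and let $A_2$ be large compared to $L$. Call a size $s$ \emph{frequent} if $v_s\ge c/r^L$. Some size has $v_s\ge c/2$, and the size $1$ is not frequent. Let $s$ be the smallest frequent size, and let $s'$ be the other element of $\{K-1,K\}$.

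We shall construct $c$ patterns whose flags are precisely the flags of $v_s$ sets of size $s$ and $v_{s'}$ sets of size $s'$, with the following properties.
\begin{enumerate}[(i)]
\item Every pattern covers every row $s$ or $s'$ times.
\item The numbers of sets containing a pair of rows are near constant.
\item Some of the sets are designated \emph{rare}, and no pattern contains two flags of rare sets. Every other set is repeated at least $r^5$ times.
\end{enumerate}
This suffices. Use the patterns as columns and make each rare set a symbol. For each other set $S$ in turn, group its flags into symbols by Lemma~\ref{lm:insert}. Here the kinds are the rows of $S$, the tokens are columns, and the forbidden pairs are the columns which already share a symbol, so $t,d\le r$ and $\Delta\le r^2$. We obtain a binary array in which two columns share at most one symbol, and (i) and (ii) take care of (RC) and (RR).

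If $s=r$, then $v_{r-1}=r(v-c)<c/r^L$. Take each $(r-1)$-set $v-c$ times as a rare set, put all their flags into different patterns, and use the set of all rows everywhere else. This satisfies (i)--(iii), so from now on we assume that $2\le s\le r-1$.

\emph{Sets of size $s'$.} If $s'$ is frequent, use as many groups of $r^5$ identical bundles of $s'$-sets as possible, and permute the rows of each group independently at random. Otherwise use none. Let $h$ be the number of $s'$-sets still needed, and $c^*$ the number of patterns still needed. Then $rc^*=sv_s+s'h$, and in both cases
\begin{equation}\label{eq:h}
h+\sqrt c\le3v_s/r^L.
\end{equation}
These $h$ sets will be rare. We choose them to cover the rows as evenly as possible, except that for $s=r-1$ and $s'=r-2$ we spread their complements as evenly as possible over all pairs.

For each flag $(i,S)$ of a rare set we make a \emph{special pattern}. If $s'<s$, choose $y\notin S$, put $S^*:=S+y$, and let $T$ be an $s$-set containing $i$ but not $y$. If $s'>s$, choose $y\in S\setminus\{i\}$, put $S^*:=S-y$, and let $T$ be an $s$-set containing $y$ but not $i$. Pick $i'\in T\setminus\{i,y\}$. By Lemma~\ref{lm:twoflags}, some $s$-pattern contains $(i,S^*)$ and $(i',T)$. In it, replace $S^*$ by $S$, and interchange $i$ and $y$ in $T$. The result covers $i$ exactly $s'$ times and every other row $s$ times.

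Let $\Phi$ be the multiset of flags of $s$-sets in the $s'h$ special patterns. It covers each row $s$ times as often as it has flags at that row. Indeed, the pattern for $(i,S)$ contributes $s'\mathbf 1_{\{i\}}-\mathbf 1_S$ to the difference, and these vectors add up to zero over $i\in S$.

\emph{Completing $\Phi$ to whole sets.} Choose $c_1\equiv c^*\pmod s$ with $rh\le c_1<rh+s$. Then $(rc_1-s'h)/s$ is an integer and is at least $c_1$. Dealing out the rows cyclically, we find this many $s$-sets which, together with the rare sets, contain each row $c_1$ times. Let $\Psi$ be the multiset of their flags. Apply Lemma~\ref{lm:lattice} to $\Psi$ and to the union of $\Phi$ with $c_1-s'h$ arbitrary $s$-patterns. We obtain
\[
\Psi+\sum_{P\in\mathcal P^-}P=\Phi+\sum_{P\in\mathcal P^+}P,
\]
where $\mathcal P^-$ and $\mathcal P^+$ are multisets of $r^{O(1)}(h+1)$ $s$-patterns, and $|\mathcal P^+|-|\mathcal P^-|=c_1-s'h$.

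We use the special patterns, the patterns of $\mathcal P^+$, and for each $P\in\mathcal P^-$ the other $s-1$ patterns of a bundle containing $P$. These $c_1+s|\mathcal P^-|$ patterns consist of the flags of whole sets. For each $s$-set used, we add $r^5$ copies of a bundle containing it. The number of patterns still missing is divisible by $s$, and by~\eqref{eq:h} it is at least $c^*/2\ge v_s/r$. We supply them as bundles of $s$-sets. Counting flags shows that there will then be exactly $v_s$ sets of size $s$.

\emph{Balancing the pairs of rows.} If $s=r-1$, use any bundles. Each row is missed by $v-c$ sets, so the number of sets containing two rows is $v-2(v-c)$ plus the number missing both. This gives (ii).

Let $s\le r-2$. Fix distinct rows $x,x',y,y'$ and an $(s-2)$-set $W$ avoiding them. The sets $W+x+y$ and $W+x'+y'$ extend to a family of $r$ sets containing each row $s$ times, since each row is needed in at most $s\le r-2$ of the other $r-2$ sets. Replacing them by $W+x+y'$ and $W+x'+y$ gives a second such family. The pairs covered by the two families differ by one square. We use as many groups as possible, each consisting of $r^5+1$ bundles of each family, and permute the rows of each group independently at random. The last few bundles repeat one already used.

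There are at least $v_s/r^{O(1)}$ groups. Each randomly permuted group covers all pairs equally often in expectation. By Hoeffding's inequality, we can fix an outcome in which every square belongs to at least $v_s/r^{O(1)}$ groups, and every pair of rows lies in $\lrr\pm r^{O(1)}(h+\sqrt c)$ sets.

The $s'$-sets cover the rows evenly, so the multigraph of covered pairs has near constant degrees. Hence there is a multigraph with the same degrees and near constant multiplicities. The difference of the two is a null graph whose absolute weights add up to some $w\le r^{O(1)}(h+\sqrt c)$. It is a sum of at most $rw$ squares. Indeed, as long as four vertices remain, we can clear one of them by subtracting squares through a positive and a negative edge at it, and this never increases the total weight. A null graph on three vertices is zero.

By~\eqref{eq:h}, each of these squares can be given its own group, in which we replace a bundle of one family by a bundle of the other. This gives (ii) and preserves (i) and (iii).
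\end{proof}

\section{The existence theorem}\label{sec:main}

We use three results of Gordeev, Markstr\"om and \"Ohman. First, $(3\times c,v)$-near triple arrays exist for all $c\ge6$~\cite[Theorem~5.10]{GMO}. Second, if an $(r\times c,v)$-near triple array exists and $v\ge rc-c\min(r,c-1)/2$, then one exists for every larger number of symbols up to $rc$~\cite[Lemma~5.2]{GMO}. Third, two near triple arrays with $r$ rows on disjoint sets of symbols can be placed side by side to give another, provided that their replication numbers together are near constant, both have $\lcc\le1$, and one has integer $\lrr$~\cite[Lemma~5.6]{GMO}.

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds. Let $3\le r\le c\le v\le rc$, let $e=rc/v$ and $K=\lceil e\rceil$, and suppose that $v\ge(e+1)^A$. Then an $(r\times c,v)$-near triple array exists if and only if $c\ne(K-1)r+1$ or $Kv\ne rc+1$.
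\end{theorem}
\begin{proof}
By Theorem~\ref{thm:non}, we only need to prove existence. If $e\le2$, the second result above lets us decrease $v$ until $v\le\lceil rc-c\min(r,c-1)/2\rceil$. Then $K=2$ and $v_1=2v-rc\le r$, and the parameters are not exceptional. So we may assume the second condition in~\eqref{eq:standing}. Since the original $v$ is at most $c^2$, we have $c\ge K^{A/2}$ in all cases.

If $r<K^{A_1}$, then $c\ge r^{A_2}$ provided that $A\ge2A_1A_2$. We are done by Theorem~\ref{thm:few} or by the result for three rows.

Let $r\ge K^{A_1}$. We use induction on $c$, where Theorem~\ref{thm:many} covers $c\le K^3r$. Let $c>K^3r$ and choose $s$ with $\theta_s\ge1/2$. Then $s\ge2$ and $v_s>r^2$. By Theorem~\ref{thm:many}, there is an $(r\times s(r-1),\,r(r-1))$-near triple array. It has replication number $s$, and it satisfies $\lrr=s(s-1)$ and $\lcc\le1$.

Now consider the parameters $(r\times(c-s(r-1)),\,v-r(r-1))$. They have the same value of $K$ and the same number of symbols of the other size. They also have more than $Kr+1$ columns, so they are not exceptional and have $\lcc\le1$. By induction there is a near triple array on these parameters, and we place the two arrays side by side.
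\end{proof}

\begin{corollary}\label{cor:main}
The following claims hold.
\begin{enumerate}[(a)]
\item For fixed $K$, only finitely many non-exceptional parameter sets with $\lceil e\rceil=K$ have no near triple array. There are infinitely many exceptional ones if $K>1$ and $x^2-x-1$ has a root modulo $K$, and none otherwise.
\item If $c\ge(r+1)^A$, then $(r\times c,v)$-near triple arrays exist for all $c\le v\le rc$.
\item Among the parameter sets with $c\le n$, the proportion with no near triple array is $O(n^{-2/(A+1)})$.
\item Let $k\ge2$, $\lambda\ge1$ and $n\ge(k+1)^A$. If $k-1$ divides $\lambda(n-1)$ and $k(k-1)$ divides $\lambda n(n-1)$, then there is an $(n,k,\lambda)$-balanced incomplete block design, possibly with repeated blocks.
\end{enumerate}
\end{corollary}
\begin{proof}
For $K>1$, the exceptional parameter sets correspond to the integers $r\ge K$ with $K\mid r^2-r-1$, which gives (a). Claim (b) holds because $e\le r$, and because exceptional parameters have $c\le r^2$.

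In (c) there are $\Theta(n^4)$ parameter sets, and at most $n^2$ of them are exceptional. Those outside the range of the theorem satisfy $v<(2n^2/v)^A$, so there are $O(n^{4-2/(A+1)})$ of them.

For (d), take $c=n$, $r=\lambda(n-1)/(k-1)$ and $v=rc/k$, and apply the theorem to these parameters or their transpose. Here $e=k$ and $\lcc=\lambda$ are integers, so the sets of columns containing the symbols form the required design.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have made no attempt to optimize $A$, and the value given by the proof is very large. On the other hand, there is no $(r\times(r^2-r-1),\,r^2-r+1)$-near triple array for $r\ge4$~\cite[Theorem~6.4]{GMO}, so $A\ge2$.

\begin{question}
What is the infimum of the exponents $A$ for which Theorem~\ref{thm:main} has only finitely many counterexamples?
\end{question}

The conjecture in~\cite{GMO} that $c\ge r(r-1)$ suffices for all $v$ cannot hold exactly as stated, because a $(7\times43,43)$-near triple array would give a projective plane of order six. Corollary~\ref{cor:main}(b) shows that it becomes true with a larger power of $r$.

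\begin{question}
Is there a constant $C$ such that $(r\times c,v)$-near triple arrays exist whenever $Cr^2\le c\le v\le rc$?
\end{question}

Gordeev, Markstr\"om and \"Ohman also ask for bounds on the least number $\omega(r\times c,v)$ of consecutive values which must be allowed in (RC), (RR) and (CC). By Theorem~\ref{thm:main} and Remark~\ref{rem:omega}, for $v\ge(e+1)^A$ this number is $3$ on exceptional parameters and at most $2$ on all others. Our methods say nothing about much larger replication numbers. In particular, Youden rectangles and triple arrays with $v=r+c-1$ lie outside their range.

\begin{question}
How fast may $e$ grow, as a function of $v$, while $\omega(r\times c,v)$ stays bounded?
\end{question}

\end{document}
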